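\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\G}{\mathrm G}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\W}{\wedge}
\newcommand{\psim}{\widehat\psi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\title[Continuous symmetries of symplectic half-flat 6-manifolds]{On the continuous symmetries of compact symplectic half-flat 6-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the fixed point data of circle actions without isolated fixed points on compact symplectic half-flat 6-manifolds: all data allowed by the vanishing of $c_1$ and by the localization formula occur. In particular, every closed orientable surface, for instance a single 2-sphere, is the fixed set of a non-Hamiltonian symplectic circle action on a compact 6-manifold with fundamental group $\Z$. In contrast, an automorphism group of dimension at least two acts locally freely, and the manifold is then a nilmanifold or is finitely covered by $\T^6$ or by $K3\times\T^2$.
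\end{abstract}
\maketitle

\section{Introduction}
Let $(M,\omega)$ be a symplectic 6-manifold. A 3-form $\psi$ is {\em primitive} if $\omega\W\psi=0$. It is {\em positive} if it is the real part of a complex volume form $\psi+i\psim$ for some $\omega$-compatible almost complex structure $J$. Positive forms make up an open subset of the primitive ones, and $J$ and $\psim$ are determined by $\psi$ and the orientation \cite{Hit}. We define the function $\nu(\psi)>0$ by
\begin{equation}\label{nu}
\psi\W\psim=\frac23\,\nu(\psi)\,\omega^3.
\end{equation}
A {\em symplectic half-flat} structure is a pair $(\omega,\psi)$ with $\psi$ closed and positive and $\nu(\psi)=1$. This $\SU(3)$-structure is Calabi-Yau when $J$ is integrable, and it is called {\em strict} otherwise.

These structures, with or without the condition on $\nu$, appear in Type IIA string theory \cite{FPPZ,LTY}. The standard compact strict examples live on tori, nilmanifolds, solvmanifolds and other locally homogeneous spaces \cite{CoTo,DeBTom,FMOU,PoRa1}.

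In \cite{PoRa2}, Podest\`a and Raffero proved that, for a strict structure on a compact manifold, the identity component $\G$ of the automorphism group is a torus of dimension at most $\min\{5,b_1(M)\}$, and that no circle in $\G$ is Hamiltonian. They also showed that the action is free when $\dim\G\geq4$. Their result leaves two basic questions open: which manifolds carry symmetric structures, and whether an infinitesimal automorphism can vanish anywhere.

Theorem \ref{MainThm} shows that the answers change completely between dimension two and dimension one. If $\dim\G\geq2$, the action is locally free and $M$ belongs to a short list. If $\dim\G=1$, the fixed set can be any closed orientable surface, with any normal bundle satisfying two obviously necessary conditions. The manifolds we construct have fundamental group $\Z$ and realize every even Euler characteristic. We do not classify the manifolds with $\dim\G=1$, and we do not treat isolated fixed points.

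To our knowledge, the existence result is new even if one forgets $\psi$. The first non-Hamiltonian symplectic circle action with fixed points is due to McDuff \cite{McD}, and its fixed set is a union of tori. Tolman \cite{Tol} and Jang and Tolman \cite{JT} found examples with isolated fixed points. We refer to \cite{CHS} for restrictions in dimension six and to \cite{HK} for a recent account. Here we obtain fixed spheres, fixed surfaces of higher genus, and connected fixed sets.

In section \ref{sect3} we construct $M$, $\omega$ and a closed positive 3-form. The overall scheme, a closed broken line of reduced symplectic classes, is McDuff's. The idea of using K3 surfaces as reduced spaces and gluing by the Torelli theorem is due to Kotschick \cite{Kot} and Tolman \cite{Tol}. What we add is a way of crossing a wall along any complex curve with any normal bundle, a lattice argument which closes the line for all data, and the 3-form. In section \ref{sect4} we achieve $\nu=1$, combining a corrugation in the style of Nash and Gromov \cite{Gro} with the standard treatment of underdetermined elliptic equations (cf.~\cite{Cor}).

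\section{The automorphism group and its fixed points}
Let $M$ be a compact connected 6-manifold with a strict symplectic half-flat structure $(\omega,\psi)$, and let $\G$ be the identity component of the group of diffeomorphisms preserving both forms. It is a torus of isometries, and its isotropy representations take values in $\SU(3)$.

Suppose that $\G=\Sone$. At a fixed point the three weights add up to zero. Thus a component of the fixed set is either a point or a symplectic surface with normal bundle $L^+\oplus L^-$, where the circle acts on the line bundle $L^\pm$ with weight $\pm1$. The {\em type} of such a surface is the triple $(g,d^+,d^-)$ formed by its genus and the degrees of $L^\pm$.

\begin{theorem}\label{MainThm} \
\begin{enumerate}[1)]
\item\label{thm1} If $\dim\G\geq2$, then the $\G$-action is locally free. Moreover, $M$ is diffeomorphic to a nilmanifold, or it has a finite cover diffeomorphic to $\T^6$ or to $K3\times\T^2$.
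\item\label{thm2} If $\G=\Sone$ has no isolated fixed points, then the types $(g_i,d_i^+,d_i^-)$, $i=1,\ldots,n$, of the fixed surfaces satisfy
\begin{equation}\label{data}
d_i^++d_i^-=2g_i-2,\qquad \sum_{i=1}^n\,(d_i^+-d_i^-)=0.
\end{equation}
\item\label{thm3} Conversely, let $n\geq1$, and let $g_i\geq0$ and $d_i^\pm$ be integers satisfying \eqref{data}. Then there is a compact connected strict symplectic half-flat 6-manifold with $\pi_1(M)=\Z$ and $\G=\Sone$, whose fixed set consists of $n$ surfaces of types $(g_i,d_i^+,d_i^-)$. The action is free outside the fixed set.
\end{enumerate}
\end{theorem}

We shall call a triple of 2-forms on an oriented 4-manifold {\em definite} if at each point all its non-trivial linear combinations have positive square. Donaldson's conjecture \cite{Don}, proved in the preprint \cite{OAI}, implies that a compact connected 4-manifold with a definite triple of closed forms is diffeomorphic to $\T^4$ or to a K3 surface. We use this only for the second assertion of \ref{thm1}).

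The proof of \ref{thm1}) relies on the following lemma.

\begin{lemma}\label{freelem}
A 2-torus $T\subseteq\G$ with isotropic orbits acts freely.
\end{lemma}
\begin{proof}
Assume that some stabilizer has positive dimension. At a $T$-fixed point, $T$ acts as a maximal torus of $\SU(3)$. Hence $M^T$ is finite, and in any case there is a point $x$ with one-dimensional stabilizer. Choose a circle $S\subset T$, with generator $X$, which lies in no one-dimensional stabilizer. Then $X$ vanishes only on $M^T$. At any point with one-dimensional stabilizer, the identity component of the stabilizer fixes a surface tangent to $X$ and $JX$, and it acts on the normal space with weights $(k,-k)$, $k\neq0$.

The closed form $\iota_X\omega$ vanishes on the $T$-orbits, and the classes with this property form a rational subspace of $H^1(M;\R)$. So we can perturb $\iota_X\omega$ away from $M^T$ to a closed invariant form with rational periods which vanishes on the orbits and is positive on $JX$ outside $M^T$. A multiple of it is the differential of a $T$-invariant map $f:M\to\Sone$. Moving $x$ along its surface, we may assume that $f(x)$ is a regular value.

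The quotient $f^{-1}(f(x))/S$ is a compact 4-orbifold, oriented by the complex structure of $TM/\langle X,JX\rangle$. The circle $T/S$ acts on it with a finite non-empty fixed set, and the two weights $w_p,w_p'$ at each fixed point $p$ have opposite signs. The localization formula for orbifolds \cite{Mei}, applied to the constant $1$, gives $\sum_p (m_pw_pw_p')^{-1}=0$, where $m_p$ is the order of the local group. This is impossible.

Hence all orbits are isotropic surfaces. A stabilizer then fixes a complex 2-plane pointwise, and so it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}, \ref{thm1}) and \ref{thm2})]
Let $T\subseteq\G$ be a 2-torus with generators $X,Y$. The function $\omega(X,Y)$ is constant. If it is not zero, $T$ acts locally freely. If it is zero, $T$ acts freely by Lemma \ref{freelem}. When $\dim\G\geq2$ every circle lies in a 2-torus, so $\G$ acts locally freely.

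If $\omega(X,Y)=0$, the closed basic forms $\iota_X\omega$, $\iota_Y\omega$, $\iota_Y\iota_X\psi$ are pointwise independent. Approximating them by forms with rational periods, we see that $M/T$ is an oriented circle bundle over $\T^3$. Thus $M$ is an iterated principal circle bundle, that is, a nilmanifold \cite{Bel}.

If $\omega(X,Y)\neq0$, let $H$ be the $\omega$-orthogonal complement of the orbits. For each non-zero $v\in\langle X,Y\rangle$ we have $H\cong v^{\perp_\omega}/\R v$. On this space $\iota_v\psi$ has positive square and zero product with $\omega$, as one sees in $\C^3$. So the closed forms $\omega,\iota_X\psi,\iota_Y\psi$ are a definite triple on $H$. Approximating $\iota_X\omega$ and $\iota_Y\omega$ by forms with rational periods, we find a compact connected 4-manifold $F\subset M$ whose tangent spaces are close to $H$. The triple is definite on $F$, so $F$ is $\T^4$ or a K3 surface. The action map $T\times F\to M$ is a local diffeomorphism, hence a finite covering. This proves \ref{thm1}).

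The first equation in \eqref{data} expresses $c_1(M)=0$. The second is the localization formula \cite{AB} for the constant $1$:
\[
0=\sum_i\int_{S_i}\frac{1}{(u+c_1(L_i^+))(-u+c_1(L_i^-))}=u^{-3}\sum_i(d_i^+-d_i^-).\qedhere
\]
\end{proof}

Point \ref{thm3}) is proved in the next two sections. Choosing $d_i^\pm=g_i-1$ and recalling that $M$ has the Euler characteristic of its fixed set, we obtain the following.

\begin{corollary}
Every non-empty closed orientable surface, connected or not, is the fixed set of a non-Hamiltonian symplectic circle action on a compact connected 6-manifold with $c_1=0$. Every even integer is the Euler characteristic of a compact strict symplectic half-flat 6-manifold with $\dim\G=b_1(M)=1$.
\end{corollary}

\section{Compact examples with fixed surfaces}\label{sect3}
In this section we prove \ref{thm3}) without the condition $\nu=1$. We let $\Sone=\R/\Z$, we denote its generator by $X$, and a moment map $t$ satisfies $\iota_X\omega=-dt$. The Euler class of a circle bundle is $[d\theta]$, where $\theta$ is a connection form with $\theta(X)=1$. We put $d^c=\frac{i}{4\pi}(\bar\partial-\partial)$, and a dot denotes $\partial/\partial t$.

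A definite triple spans the bundle $\Lambda^+$ of a conformal structure. We call it {\em positive} if it is oriented like $(\eta,\re\sigma,\im\sigma)$, where $\eta$ and $\sigma$ are the fundamental form and a complex volume form of a compatible almost complex structure. Consider, at a point where $X\neq0$, the forms
\begin{equation}\label{split}
\omega=dt\W\theta+\eta,\qquad \psi=\theta\W\alpha+dt\W\beta,
\end{equation}
where $\eta,\alpha,\beta$ are 2-forms in the remaining four variables. Then $\psi$ is primitive if and only if $\alpha\W\eta=\beta\W\eta=0$. In this case it is positive if and only if the triple $(\eta,\alpha,\beta)$ is positive. For fixed $\eta$ and $\alpha$, this is a convex condition on $\beta$. If moreover $\alpha\W\beta=0$, then
\begin{equation}\label{nusplit}
\nu(\psi)^2=\frac{\alpha^2}{\eta^2}\cdot\frac{\beta^2}{\eta^2}.
\end{equation}
These facts follow from the model $\C\times\C^2$, after adding a multiple of $dt$ to $\theta$ and rescaling $dt$ and $\theta$ by inverse factors.

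Let $Z$ be the manifold underlying a K3 surface, with a symplectic form $\alpha$. A closed 2-form $\eta$ is {\em admissible} if $\alpha\W\eta=0$ and there is a closed 2-form $\kappa$, called a {\em companion}, such that $\kappa\W\eta=0$ and $(\eta,\alpha,\kappa)$ is positive. For instance, if $\sigma$ is a holomorphic 2-form and $\alpha=\re\sigma$, then every K\"ahler form is admissible, with companion $\im\sigma$.

Wedging with a symplectic form $\eta$ is an isomorphism from 1-forms to 3-forms. Hence:
\begin{itemize}
\item[$(*)$] a 4-form with zero integral and compact support in a connected open set equals $d\gamma\W\eta$, where $\gamma$ has compact support in the same set.
\end{itemize}
Here $\gamma$ can be chosen linear in the 4-form and smooth in parameters. It follows that admissibility is a $C^\infty$-open condition among closed forms $\eta'$ with $\alpha\W\eta'=0$. Indeed, if $\eta'$ is close to $\eta$, then $\kappa-c\,\eta'-d\gamma$ is a companion of $\eta'$ for a suitable small constant $c$ and a small $\gamma$.

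A {\em block} is a symplectic 6-manifold with a circle action, a proper moment map $t$ onto an interval and a closed basic 2-form $\alpha$, such that near each level of $t$ there is an invariant closed positive 3-form $\psi$ with $\iota_X\psi=\alpha$.

\begin{lemma}\label{cyl}
Let $P\to Z$ be a circle bundle, $\eta_t$ ($t\in I$) a smooth path of admissible forms, and $\theta_t$ a smooth path of connections with $d\theta_t=\dot\eta_t$. Then $P\times I$, with $\omega=\eta_t+dt\W\theta_t$ and the pull-back of $\alpha$, is a block.
\end{lemma}
\begin{proof}
Clearly $\omega$ is symplectic. The 3-form $\dot\theta_t\W\alpha$ on $Z$ is closed, since $\ddot\eta_t\W\alpha=0$. As $b_3(Z)=0$, it equals $d\beta_t$ for a smooth family $\beta_t$. By $(*)$, we can subtract from $\beta_t$ a multiple of $\eta_t$ and an exact form so that $\beta_t\W\eta_t=0$. Near a given level choose a smooth family of companions $\kappa_t$. The form $\theta_t\W\alpha+dt\W(\beta_t+R\kappa_t)$ is closed and primitive, and it is positive when the constant $R$ is large.
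\end{proof}

We call these blocks {\em cylinders}. A fixed surface will lie over a complex curve $C\subset Z$. In order to allow arbitrary normal bundles, we first replace the complex structure near $C$ by that of the canonical bundle $p:K_C\to C$. Let $\sigma_0$ be the canonical holomorphic symplectic form of $K_C$.

\begin{lemma}\label{std}
Let $Z$ be a K3 surface with holomorphic 2-form $\sigma$ and K\"ahler form $\eta$, let $\alpha=\re\sigma$, and let $C\subset Z$ be a smooth connected curve. A neighbourhood of $C$ can be identified with a neighbourhood of the zero section of $K_C$ so that $\alpha=\re\sigma_0$. Moreover, there is a path $\eta^s$, $0\leq s\leq1$, of cohomologous admissible forms starting at $\eta$, such that near $C$ the form $\eta^1$ is K\"ahler on $K_C$ and one of its companions equals $\im\sigma_0$.
\end{lemma}
\begin{proof}
The form $\sigma$ identifies the $\eta$-orthogonal complement of $TC$ with $K_C$. Thus there is a tubular neighbourhood in which $\sigma=\sigma_0$ at the points of $C$. Moser's argument, with a primitive vanishing to second order along $C$, gives $\alpha=\re\sigma_0$ and preserves this property. For a suitable Hermitian metric on $K_C$, the form $\bar\eta=p^*(\eta|_C)+dd^c|w|^2$ agrees with $\eta$ at the points of $C$, and it is K\"ahler nearby.

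Let $r$ be the distance from $C$. Radial integration gives
\[
\bar\eta-\eta=d\gamma,\qquad \im\sigma_0-\im\sigma=d\gamma',\qquad \gamma,\gamma'=O(r^2).
\]
The form $\gamma\W\alpha$ is closed, so it equals $d\mu$ with $\mu=O(r^3)$. Let $\chi$ be a cut-off function at scale $\delta$, equal to $1$ for $r\leq\delta$ and to $0$ for $r\geq2\delta$. Define $\tilde\gamma$ by $\tilde\gamma\W\alpha=d(\chi\mu)$, and let $\eta^s=\eta+s\,d\tilde\gamma$. Then $\eta^s\W\alpha=0$, and $\eta^1=\bar\eta$ for $r\leq\delta$. Now set
\[
\tau_s=s\,\im\sigma\W\tilde\gamma+s\chi\,\gamma'\W\eta^s,\qquad \lambda_s\W\eta^s=\tau_s,\qquad \kappa^s=\im\sigma+s\,d(\chi\gamma')-d\lambda_s.
\]
We have $\kappa^s\W\eta^s=0$. The forms $\tilde\gamma$, $\chi\gamma'$ and $\tau_s$ are $O(\delta^2)$ with first derivatives $O(\delta)$, and the first derivatives of $\eta^s$ are bounded. Hence $(\eta^s,\kappa^s)$ is $O(\delta)$-close to $(\eta,\im\sigma)$, and $\kappa^s$ is a companion for small $\delta$.

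For $r\leq\delta$ the form $\tau_1$ is closed, independent of $\delta$ and $O(r^2)$. So it equals $d\mu'$ with $\mu'=O(r^3)$. Replace $\tau_1$ by $\tau_1-d(\chi'\mu')$, where $\chi'$ is the cut-off function at scale $\delta/2$. The estimates persist, and now $\kappa^1=\im\sigma_0$ near $C$.
\end{proof}

The next block is of Gibbons-Hawking type in the directions normal to $C$. We write $t_+=\max\{t,0\}$.

\begin{lemma}\label{wall}
In the setting of Lemma \ref{std}, assume that $[\eta]\notin\R[C]$, and let $e\in H^2(Z;\Z)$ satisfy $e\cdot[\alpha]=0$. There is a block over an interval around $0$ with the following properties.
\begin{enumerate}[a)]
\item The action is free outside one fixed surface $S\cong C$. This surface lies in the level $0$ and has $d^-=e\cdot[C]$.
\item For $t<0$ and for $t>0$ the block is a cylinder over $(Z,\alpha)$, with $[\eta_t]=[\eta]+te-t_+[C]$.
\item For small $t\neq0$, the form $\eta_t$ is joined through cohomologous admissible forms to a form which tends smoothly to $\eta$ as $t\to0$.
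\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta^1$ and its companion $\kappa$ be given by Lemma \ref{std}. From now on $K_C$ carries the Hermitian metric induced by $\eta|_C$. Let $U\subset K_C$ be a disc bundle such that $\eta^1$ is K\"ahler and $\kappa=\im\sigma_0$ near $\overline U$. On $U$ we only use the complex structure of $K_C$.

Represent $e$ by a closed form $F$ which is pulled back from $C$ near $\overline U$. By $(*)$ we may assume that $F\W\alpha=0$. Let $P\to Z$ be a circle bundle with a connection $\theta$ such that $d\theta=F$. Radial parallel transport identifies $(P,\theta)|_U$ with the pull-back of its restriction to $C$. This restriction is the unit circle bundle, with the reversed action, of a Hermitian holomorphic line bundle $L^-$ of degree $e\cdot[C]$, and $\theta=-d^c\log|z_-|^2$. Let $L^+=K_C\otimes(L^-)^{-1}$. The circle acts on $V=L^+\oplus L^-$ with weights $(1,-1)$, and we have the invariant map
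\[
\pi:V\to K_C,\qquad (z_+,z_-)\mapsto w=z_+z_-.
\]
Put $x_\pm=\delta|z_\pm|^2$. For small $\delta>0$, the form
\begin{equation}\label{omegaV}
\omega_V=\pi^*\eta^1+dd^c(x_++x_-)
\end{equation}
is K\"ahler near the zero level of its moment map $t=x_+-x_-$ in $\pi^{-1}(\overline U)$.

Since $x_+x_-=\delta^2|w|^2$, we can regard $x_\pm$ as functions of $(w,t)$. For $w\neq0$ let
\[
u_t=x_++x_-+t\log x_-.
\]
Differentiating, with $d^c$ taken at fixed $t$, we find
\[
d^cu_t=x_+\,d^c\log|w|^2,\qquad \dot u_t=\log x_-,\qquad \ddot u_t=-\frac1{x_++x_-}.
\]
The map $(w,z_-/|z_-|,t)$ identifies $\pi^{-1}(U\smallsetminus C)$ with $P|_{U\smallsetminus C}\times\R$. On $V$ we have $d^c(x_++x_-)=t\theta+x_+d^c\log|w|^2$, so in these coordinates $\omega_V=\eta^1+d(t\theta+d^cu_t)$.

Let $\chi$ have compact support in $U$ and equal $1$ on a smaller disc bundle $U_1$. For a short interval $I$ around $0$, glue $\pi^{-1}(U_1)\cap\{t\in I\}$ to $P|_{Z\smallsetminus C}\times I$. On the second piece set
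\[
\omega=\eta_t+dt\W\theta_t,\qquad \eta_t=\eta^1+tF+dd^c(\chi u_t),\qquad \theta_t=\theta+d^c(\chi\dot u_t).
\]
This closed form extends $\omega_V$. As $u_0=2\delta|w|$, by choosing first $\delta$ and then $I$ small we ensure that $\omega$ is symplectic and that $\eta_t$ is K\"ahler on $U\smallsetminus C$.

For $t\neq0$, the function $u_t-t_+\log|w|^2$ is smooth on $U$. Thus the reduced form $\eta_t$ extends smoothly to $Z$, and it is K\"ahler on $U$. The form $\Theta=-dd^c(\chi\log|w|^2)$ also extends smoothly, and it represents $[C]$ by the Poincar\'e-Lelong formula. Therefore $\eta_t$ is cohomologous to
\[
\hat\eta_t=\eta^1+tF-t_+\Theta,
\]
whose class is the one stated in b).

Since $[\eta]\notin\R[C]$, there is a closed 2-form $\varpi$ with compact support in $Z\smallsetminus\overline U$ and $\int\varpi\W\eta^1\neq0$. The form $\kappa\W(\eta^1+tF)=t\,\kappa\W F$ also has compact support there. By $(*)$ we find a smooth family $\kappa_t=\kappa-c_t\varpi-d\gamma_t$, with $\kappa_0=\kappa$, such that $\kappa_t=\im\sigma_0$ on $U$ and $\kappa_t\W(\eta^1+tF)=0$. For small $t$, it is a companion of every closed form which is K\"ahler on $U$ and equals $\eta^1+tF$ outside $U$. For $t\neq0$ this applies to the segment from $\eta_t$ to $\hat\eta_t$. The forms $\eta^s+tF-t_+\Theta$ are admissible by openness, and c) follows.

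It remains to exhibit the 3-form. Let
\[
\psi=\theta\W\alpha-\frac1{4\pi}\,d(\chi\dot u_t)\W\im\sigma_0+dt\W\kappa_t,
\]
where $d$ includes the $t$-direction. This form is closed, and $\iota_X\psi=\alpha$. The identity $d^cf\W\re\sigma_0=-\frac1{4\pi}df\W\im\sigma_0$ on $K_C$ gives
\[
\psi=\theta_t\W\alpha+dt\W\left(\kappa_t+\frac{\chi}{4\pi(x_++x_-)}\im\sigma_0\right),
\]
so $\psi$ is positive over $Z\smallsetminus C$. Over $U_1$ we have
\begin{equation}\label{psiV}
\psi=\re\Omega+dt\W\iota_X\im\Omega,\qquad \Omega=\frac{i}{2\pi}\,\frac{dz_-}{z_-}\W\pi^*\sigma_0,
\end{equation}
and $\Omega$ extends to a holomorphic volume form on $V$. Hence $\psi$ is smooth. It is positive over $C$ as well: where $X\neq0$ the second summand in \eqref{psiV} multiplies the component $\beta$ of $\re\Omega$ in the orthogonal splitting \eqref{split} by a factor greater than $1$, and where $X=0$ it vanishes.
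\end{proof}

We now construct the broken line of reduced classes. Write the K3 lattice as
\[
\Lambda=\mathbb U\oplus\Lambda_0\oplus E,\qquad \Lambda_0=\mathbb U\oplus\mathbb U\oplus E,
\]
where $\mathbb U$ is the hyperbolic plane and $E=E_8(-1)$. Fix a vector $a$ with $a^2>0$ in the first summand, and an orientation of the positive 3-planes of $\Lambda_\R$.

\begin{lemma}\label{lattice}
Given data satisfying \eqref{data}, there are an isometry $\Phi$ of $\Lambda$ preserving $a$ and the orientation, and a continuous path $\ell:\R\to a^\perp\subset\Lambda_\R$ with $\ell^2>0$ and $\ell(t+n)=\Phi\ell(t)$, such that:
\begin{enumerate}[a)]
\item on $[i,i+1]$, $i\in\Z$, the path is affine and its slope $e_i$ is a primitive lattice vector;
\item for $1\leq i\leq n$, the vector $C_i=e_{i-1}-e_i$ satisfies $C_i^2=2g_i-2$, $C_i\cdot e_{i-1}=d_i^-$ and $C_i\cdot\ell(i)>0$;
\item the plane spanned by $\ell(i)$ and $C_i$ has signature $(1,1)$ and meets $\Lambda$ in $\Z C_i$.
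\end{enumerate}
\end{lemma}
\begin{proof}
Let $f_1,f_1'$ and $f_2,f_2'$ be standard isotropic bases of the two hyperbolic planes in $\Lambda_0$, and let $\Pi=\Z f_1\oplus\Z f_2$. Call a pair $(x,y)$ in $\Lambda_0$ {\em special} if
\[
(x\cdot f_1)(y\cdot f_2)-(x\cdot f_2)(y\cdot f_1)=1.
\]
Then $x,y$ and the dual basis of $\Pi$ span a unimodular lattice of signature $(2,2)$, whose Gram matrix is determined by that of $(x,y)$. Its orthogonal complement in $\Lambda_0$ is even, unimodular and negative definite of rank $8$, hence isomorphic to $E$. It follows that two special pairs with the same Gram matrix are related by an isometry of $\Lambda_0$ which acts on $\Pi$ with determinant $1$. Such an isometry preserves the orientation of the positive planes, because the pairing identifies each of them with $\Pi_\R^*$.

Define integers $m_i$ by $m_0=m$ and $2m_i=2m_{i-1}+d_i^+-d_i^-$, with $m$ large. By \eqref{data}, $m_n=m$. We construct special pairs $(y_i,e_i)$ with
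\begin{equation}\label{gram}
y_i^2=2m,\qquad y_i\cdot e_i=-m_i,\qquad e_i^2=2m_i,
\end{equation}
starting from $y_0=f_1'+mf_1-mf_2$ and $e_0=f_2'+mf_2$.

Let $y_i=y_{i-1}+e_{i-1}$. The pair $(y_i,e_{i-1})$ is special, with $y_i^2=2m$ and $y_i\cdot e_{i-1}=m_{i-1}$. Put $A_i=m_{i-1}+m_i$ and
\[
C_i=y_i+\pi_i+v_i.
\]
Here $v_i$ lies in the copy of $E$ orthogonal to $y_i$, $e_{i-1}$ and $\Pi$, and $\pi_i\in\Pi$ is determined by $C_i\cdot y_i=A_i$ and $C_i\cdot e_{i-1}=d_i^-$. Then $C_i^2=2A_i-2m+v_i^2$. The lattice $E$ represents all negative even integers and $m$ is large, so we can choose $v_i\neq0$ with $C_i^2=2g_i-2$. With $e_i=e_{i-1}-C_i$, the pair $(y_i,e_i)$ is special and satisfies \eqref{gram}. The vectors $e_i$ and $C_i$ are primitive, as their pairings with $\Pi$ show.

The pairs $(y_0,e_0)$ and $(y_n,e_n)$ have the same Gram matrix. Let $\Phi$ be an isometry as above taking the first to the second, extended by the identity on $\Lambda_0^\perp$. Choose a small real vector $\zeta$ in the last summand of $\Lambda_\R$ which is not proportional to a lattice vector. Set
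\[
\ell(i+s)=y_i+s\,e_i+\zeta,\qquad 0\leq s\leq1,\quad 0\leq i<n,
\]
and extend $\ell$ using $\Phi$. We have $\ell(i+s)^2=2m-2m_is(1-s)+\zeta^2>0$ and $C_i\cdot\ell(i)=A_i>0$. Finally,
\[
y_i^2\,C_i^2-(y_i\cdot C_i)^2=2m\,v_i^2-(A_i-2m)^2<0,
\]
and c) follows from the choice of $\zeta$.
\end{proof}

To realize $\ell$ geometrically we use two classical results \cite[Ch.~VIII]{BHPV}. A {\em root} is a vector of square $-2$ in $\Lambda$.
\begin{itemize}
\item[(S)] Let $a,b,k\in\Lambda_\R$ be mutually orthogonal, with $a^2=b^2>0$ and $k^2>0$. If no root is orthogonal to all three, there is a marked K3 surface with a holomorphic 2-form of class $a+ib$ and with K\"ahler class $k$.
\item[(T)] If two marked K3 surfaces have holomorphic 2-forms of the same non-zero class and the same positive cone, there is a biholomorphism between them which acts on $\Lambda$ as a product of reflections in roots orthogonal to that class.
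\end{itemize}

\begin{proposition}\label{IIA}
Given data satisfying \eqref{data} with $n\geq1$, there is a compact connected symplectic 6-manifold $(M,\omega)$ with $\pi_1(M)=\Z$, a circle action with a circle-valued moment map, and an invariant closed positive 3-form $\psi$. The action is free outside $n$ fixed surfaces of the prescribed types. Near each fixed surface $S$, the form $\omega$ is given by \eqref{omegaV} and $\psi=\re\Omega$, and $\nu(\psi)$ is constant on $S$.
\end{proposition}
\begin{proof}
For $t_0\in\R$ choose $b$ orthogonal to $a$ and $\ell(t_0)$, such that $b^2=a^2$ and $(\ell(t_0),a,b)$ is positively oriented. If $t_0=i$ is an integer, we also require $b\cdot C_i=0$, which is possible by Lemma \ref{lattice} c). For generic such $b$, the lattice $\Lambda\cap\{a,b\}^\perp\cap\ell(t_0)^\perp$ is zero. Then (S) provides a K3 surface $(Z,\sigma)$ with K\"ahler class $\ell(t_0)$, and we put $\alpha=\re\sigma$.

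If $t_0=i$, the Picard group is $\Z C_i$. By Riemann-Roch $C_i$ is effective, and all its members are reduced and irreducible. If $C_i^2=-2$, the member is a smooth rational curve. If $C_i^2=0$, distinct members are disjoint, and if $C_i^2>0$ the linear system has no base points by \cite{SD}. In all cases $C_i$ is represented by a smooth connected curve of genus $g_i$.

For $t$ near $t_0$ write $\ell(t)=k_t+c_tb$ with $k_t\cdot b=0$. Let $\eta_t^{\rm st}$ be the sum of $c_t\im\sigma$ and the Ricci-flat K\"ahler form in $k_t$ \cite{Yau}. Rotating the hyperk\"ahler triple around $\alpha$, we see that $\eta_t^{\rm st}$ has a companion $\kappa$ which is K\"ahler for a complex structure with holomorphic 2-form $c\,\eta_t^{\rm st}+i\alpha$. Here $c=(a^2/\ell(t)^2)^{1/2}$. The triple $(\ell(t),a,[\kappa])$ is positively oriented, and this determines the positive cone.

Suppose that two of these local families are defined at the same $t\notin\Z$. By (T) there is a diffeomorphism matching their forms $\alpha$ and $\eta^{\rm st}_t$. If $t$ avoids a countable set, every root orthogonal to $\ell(t)$ is orthogonal to $\dot\ell(t)$, so the diffeomorphism matches the slopes as well. The same holds for the times $t$ and $t+n$, after changing one marking by $\Phi$. Cover $\R/n\Z$ by finitely many local families, including one for each integer, and switch between them at such times. On each interval $[i,i+1]$ we obtain a piecewise smooth path $\eta^{\rm st}_t$ of admissible forms on a fixed pair $(Z,\alpha)$, whose class is affine in $t$.

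At each integer $i$ apply Lemma \ref{wall} to $\eta_i^{\rm st}$, the curve in the class $C_i$ and $e=e_{i-1}$. For small $\eps$, its point c) and openness give a path $\xi^s$, $0\leq s\leq1$, of cohomologous admissible forms from the reduced form of this block at $i+\eps$ to $\eta^{\rm st}_{i+\eps}$. On $[i+\eps,i+\eps+\eps']$ replace $\eta_t^{\rm st}$ by
\[
\eta_t^{\rm st}+\xi^{(t-i-\eps)/\eps'}-\xi^1.
\]
This form has the same class, and it is admissible if $\eps'$ is small. Proceed in the same way at $i-\eps$. The reduced forms of consecutive blocks are now joined by a continuous path. Rounding its corners by convolution in $t$ preserves the classes and admissibility. The Euler classes at the two ends agree, so the circle bundles are isomorphic, and the connections $\theta_t$ extend along the path by a partition of unity. By Lemma \ref{cyl}, the $n$ blocks are joined by $n$ cylinders. The result is a compact connected symplectic manifold $(M,\omega)$ with a moment map $t:M\to\R/n\Z$ and a closed basic 2-form $\alpha$. Its fixed surfaces have the prescribed genera and degrees $d_i^-$, and $d_i^+=2g_i-2-d_i^-$.

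Patch the local 3-forms by setting $\psi=\sum\chi_j(t)\psi_j$, where the partition of unity is such that only \eqref{psiV} is used near a fixed surface. The differences $\mu=\psi_j-\psi_k$ are primitive and satisfy $\iota_X\mu=0$, so $dt\W\mu=-\iota_X(\omega\W\mu)=0$. Hence $\psi$ is closed. It is positive by the convexity noted after \eqref{split}.

For an invariant function $f$ with Hamiltonian vector field $X_f$, the form $\mathcal L_{X_f}\im\Omega$ is invariant, closed and primitive. For $f=t^2/2$ it is the second summand in \eqref{psiV}. As $t^2$ vanishes to fourth order along $S$, cutting off $f$ close to $S$ produces a $C^0$-small form. Subtracting it from $\psi$, we get $\psi=\re\Omega$ near $S$. The function $\nu(\psi)$ is constant on $S$ because the metric of $L^+\otimes L^-=K_C$ is induced by $\omega|_S$.

Finally, a regular level is a circle bundle over a K3 surface with primitive Euler class, so it is simply connected. The fixed surfaces are critical manifolds of $t$ of index $2$. Thus $M$ cut along a regular level is simply connected, and $\pi_1(M)=\Z$.
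\end{proof}

\section{The normalization condition}\label{sect4}
Fast oscillations in the variable $t$ can lower $\nu$, but only away from the fixed set. So we first arrange that $\nu$ attains its minimum on a neighbourhood of that set.

\begin{lemma}\label{prep}
In Proposition \ref{IIA}, after changing $\omega$ by an invariant exact form near the fixed set and multiplying $\psi$ by a constant, we may assume that $\nu(\psi)=(1-\lambda^2)^{-1}$. Here $\lambda\not\equiv0$ is a smooth invariant function vanishing near the fixed set.
\end{lemma}
\begin{proof}
Fix $0<\nu_0<\min\nu$. Let $\nu_S$ be the value of $\nu$ on a fixed surface $S$, and let $\varrho=x_++x_-$. Choose a positive function $v=(1-\lambda_0^2)\,\nu_S/\nu_0$ on $[0,\infty)$, where $\lambda_0\geq0$ is smooth and vanishes exactly on $[0,1]$, such that $v=1$ near infinity and $\int_0^\infty(v-1)x\,dx=0$. Define $G$ by $(xG')^2=2\int_0^xv(y)y\,dy$, $G'>0$, and $G(x)=x$ for large $x$. Then $dd^cG(|z|^2)$ is a K\"ahler form on $\C^2$ whose volume form is $v(|z|^2)$ times the flat one.

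Let $\omega_\eps=\omega+dd^c(\eps\,G(\varrho/\eps)-\varrho)$. As $\eps\to0$, the form $\omega_\eps/\eps$ converges smoothly, in rescaled coordinates and uniformly along $S$, to the product of this metric with a flat plane. Hence $\omega_\eps$ is K\"ahler near $S$, and $\phi=0$ solves the equation
\[
(\omega_\eps+\eps\,dd^c\phi)^3=v(\varrho/\eps)\,\frac{\nu}{\nu_S}\,\omega^3
\]
up to a relative error tending to zero in the rescaled H\"older norms. On the tube $\{\varrho\leq3\eps\}$ the Dirichlet Laplacian has a uniformly bounded inverse in these norms, since $G(\varrho/\eps)$ provides a barrier. By the inverse function theorem the equation has a smooth invariant solution on the tube, which tends to zero in the rescaled $C^{2,1/2}$-norm. Cut it off between $\varrho=2\eps$ and $\varrho=3\eps$.

By \eqref{nu}, the product $\nu\,\omega^3$ does not depend on the K\"ahler form. So the new function $\nu$ equals $\nu_0/(1-\lambda_0(\varrho/\eps)^2)$ for $\varrho\leq2\eps$. Do this at every fixed surface. For small $\eps$ we have $\nu>\nu_0$ outside these tubes, and it remains to divide $\psi$ by $\sqrt{\nu_0}$.
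\end{proof}

If $\gamma$ is a primitive 3-form, then $d\gamma=\omega\W b$ for a unique 2-form $b$, and we set $D\gamma=db$. The form $D\gamma$ is exact and primitive, and $\int D\gamma\W\gamma'=-\int b\W b'\W\omega$ is symmetric in $\gamma,\gamma'$. The operator $D$ has constant coefficients in Darboux coordinates, and its symbol at the covector $\xi=-\iota_v\omega$ is $\gamma\mapsto\xi\W\iota_v\gamma$.

By \cite{Hit}, the derivative of $\nu$ is given by $\nu'_\psi(\mu)\,\omega^3=3\,\mu\W\psim$. For a primitive 3-form $\rho$ and a function $f$, let
\[
A_\rho f=D(f\rho).
\]
Up to a constant and the Hodge operator, $A_{\psim}$ is the formal adjoint of $\gamma\mapsto\nu'_\psi(D\gamma)$.

\begin{lemma}\label{finitetype}
Let $\rho$ be positive. Then $A_\rho$ has injective symbol. In Darboux coordinates, the third derivatives of $f$ are linear combinations of the first derivatives of $A_\rho f$ and of the derivatives of $f$ of order at most two, and the latter are absent if $\rho$ is constant. In particular, on a connected set, a solution of $A_\rho f=0$ which vanishes on an open subset is zero.
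\end{lemma}
\begin{proof}
The principal part of $A_\rho f$ is the action on $\rho$ of the Hessian of $f$, regarded as an element of $S^2(\R^6)^*\cong\mathfrak{sp}(6,\R)$. The stabilizer of $\rho$ is $\mathfrak{su}(3)$. It does not contain the nilpotent element $\xi\otimes\xi$ for $\xi\neq0$, so the symbol is injective. A symmetric 3-tensor with all contractions in $\mathfrak{su}(3)$ gives a linear map $v\mapsto B_v\in\mathfrak{so}(6)$ with $B_vw=B_wv$, and such a map is zero. This proves the second claim. The 2-jet of a solution then satisfies a linear ordinary differential equation along every curve, whence the last claim.
\end{proof}

\begin{proposition}\label{normal}
Let $(M,\omega,\psi)$ be as in Lemma \ref{prep}. There is an invariant closed positive 3-form $\psi'$ with $\nu(\psi')=1$.
\end{proposition}
\begin{proof}
We regard the moment map of $\omega$ as a map $t:M\to\R/\Z$. All choices below are invariant. We use an auxiliary variable $u\in\R/\Z$, which will be set equal to $Nt$ for a large integer $N$.

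\smallskip
{\em Step 1: a loop of normalized forms.}
Outside the fixed set, write $\omega$ and $\psi$ as in \eqref{split} using the orthogonal splitting $TM=\langle X,JX\rangle\oplus H$. The bundle $\mathcal E=\R\beta\oplus\Lambda^-H^*$ has the Lorentzian product $\langle y,z\rangle=y\W z/\beta^2$. If $y\in\mathcal E$ lies in the same timelike cone as $\beta$, then $\theta\W\alpha+dt\W y$ is positive, and by \eqref{nusplit} its function $\nu$ is $\nu(\psi)\langle y,y\rangle^{1/2}$.

Choose finitely many sections $\xi_j$ of $\Lambda^-H^*$ with no common zero on the support of $\lambda$. Choose non-zero functions $\chi_j(u)$ with mean zero, whose supports are disjoint and do not cover the circle. Let $\xi=\sum\chi_j\xi_j$, $|\xi|^2=-\langle\xi,\xi\rangle$, $h=1-\lambda^2$, and
\[
y(x,u)=h\left((1+s^2|\xi|^2)^{1/2}\beta+s\,\xi\right),\qquad\mbox{where}\quad h\int_0^1(1+s^2|\xi|^2)^{1/2}du=1.
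\]
The integral is an unbounded function of $s^2$ with positive derivative, equal to $1$ at $s=0$. So the last equation has a solution $s(x)$ which is $\lambda$ times a smooth positive function. The form
\[
P(x,u)=\psi+dt\W(y-\beta)
\]
is positive, has mean $\psi$, satisfies $\nu(P)=1$, and equals $\psi$ where $\lambda=0$. Where $\lambda\neq0$, the loop $y(x,\cdot)$ is constant on an interval, but its direction is not constant.

Let $K_0\neq M$ be a compact neighbourhood of $\{\lambda=0\}$. By the elliptic estimate and the unique continuation in Lemma \ref{finitetype}, the inequality
\begin{equation}\label{Kest}
\|f\|_{L^2}\leq C\|A_\rho f\|_{H^{-2}}
\end{equation}
holds for $\rho=\psim$ and all $f$ supported in $K_0$. Since $D:L^2\to H^{-2}$ is bounded, it also holds, with a uniform constant, for every primitive $\rho$ which is sufficiently $C^0$-close to $\psim$ on the support of $f$. We fix an open neighbourhood $K\subset K_0$ of $\{\lambda=0\}$ on which $\lambda$ is so small that this applies to the forms $\bar\rho$ and $\psim_N$ below, and that $\bar\rho$ is positive on $\overline K$.

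\smallskip
{\em Step 2: approximate solutions.}
Let $z(x,u)\in\mathcal E$ have mean zero and vanish near the fixed set. Let $z^\sharp$ be the solution of $\partial_u^2z^\sharp=z$ with mean zero. The formula for the symbol gives
\[
D\left(N^{-2}\,\theta\W z^\sharp(x,Nt)\right)=dt\W z(x,Nt)+O(N^{-1}).
\]
Adding this form to $\psi$, with $z=y-\beta$, we obtain a closed primitive form $\psi^{(0)}$ with leading term $P$.

We claim that for every $j$ there is a closed primitive form $\psi^{(j)}$ with $\nu(\psi^{(j)})=1+O(N^{-j-1})$. It is a polynomial in $N^{-1}$ with constant term $P$, whose coefficients are smooth in $(x,u)$ and independent of $u$ near the fixed set. Assume that $\nu(\psi^{(j-1)})=1-N^{-j}r(x,u)+O(N^{-j-1})$. It suffices to add $N^{-j}D(\gamma+N^{-2}\theta\W z^\sharp)$, where $z$ is as above, $\gamma$ is independent of $u$, and
\begin{equation}\label{cell}
\nu'_P(D\gamma+dt\W z)=r.
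\end{equation}

The function $q=\nu'_P(dt\W\beta)$ is positive, and it extends by $1$ over the fixed set. For any $\gamma$, equation \eqref{cell} is solved by $z_0=q^{-1}(r-\nu'_P(D\gamma))\,\beta$. The mean of $z_0$ vanishes where
\[
3\,D\gamma\W\bar\rho=\left(\int_0^1\frac rq\,du\right)\omega^3,\qquad \bar\rho=\int_0^1\frac{\widehat P}{q}\,du.
\]
By \eqref{Kest} and G\aa rding's inequality, the Dirichlet problem for the elliptic operator $A_{\bar\rho}^*A_{\bar\rho}$ on $K$ is uniquely solvable. So this equation has a smooth solution $\gamma$ on $K$. Cut it off without changing it near $\{\lambda=0\}$. Then $z_0$ has mean zero near $\{\lambda=0\}$. Near the fixed set $z_0$ is independent of $u$, so it vanishes.

Where $\lambda\neq0$, let $\Pi_u$ be the orthogonal projection, for a positive definite metric on $\mathcal E$, onto the hyperplane $\{\langle y(x,u),\cdot\rangle=0\}$. This hyperplane is the kernel of $z\mapsto\nu'_P(dt\W z)$. The mean $\overline\Pi$ is invertible, because the direction of $y$ is not constant. Hence
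\[
z=z_0-\Pi_u\overline\Pi^{\,-1}\int_0^1z_0\,du
\]
is smooth, has mean zero and solves \eqref{cell}. This proves the claim.

Write $\psi_N=\psi^{(j)}$ and $A_N=A_{\psim_N}$. The derivatives of $\psi_N$ of order $k$ are $O(N^k)$, and
\begin{equation}\label{err}
\|1-\nu(\psi_N)\|_{H^4}\leq CN^{3-j}.
\end{equation}
In what follows, the constants $C$ may depend on $j$, but the exponents $c$ do not.

\smallskip
{\em Step 3: a lower bound for $A_N$.}
We show that, for large $N$,
\begin{equation}\label{lower}
\|f\|_{L^2}\leq CN^c\|A_Nf\|_{H^1}.
\end{equation}
Let $K'\Subset K$ be an open neighbourhood of $\{\lambda=0\}$. Around a point of $M\smallsetminus K'$, rescale by the factor $N$ a Darboux chart from a fixed finite atlas. Let $B$ be a ball in the rescaled chart, with a fixed radius so large that $Nt$ runs through two periods in it. We claim that $\|f\|_{H^2(B)}\leq C\|A_Nf\|_{H^1(B)}$ in the rescaled coordinates, uniformly in the point and in $N$.

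If not, Lemma \ref{finitetype} and Rellich's theorem give in the limit a non-zero solution of $A_\rho f=0$ on $B$. Here $\rho=\widehat P(x_0,\tau)$ for some $x_0$ with $\lambda(x_0)\neq0$, and $\tau$ is an affine function with differential $dt_{x_0}$. The derivatives of $f$ along $\ker d\tau$ are again solutions. Those of third order vanish on a slab where $\rho$ is constant, hence on all of $B$. So some derivative of $f$, possibly of order zero, is a non-zero solution $\varphi$ depending only on $\tau$. Now $\rho=c_1\,\theta\W y+c_2\,d\tau\W\alpha$ with non-zero constants $c_1,c_2$, and the equation reads $(\varphi y)''=0$. The affine function $\varphi y$ takes its values in one line of $\mathcal E_{x_0}$ on an interval, hence everywhere. This is a contradiction, as the direction of $y$ is not constant.

Summing over balls, we get $\|f\|_{H^1(M\smallsetminus K')}\leq CN^c\|A_Nf\|_{H^1}$. Now apply \eqref{Kest} to $\chi f$, where $\chi$ is supported in $K$ and equals $1$ on $K'$. The commutator $[A_N,\chi]$ has order one, has coefficients $O(N)$ and is supported outside $K'$. This proves \eqref{lower}.

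\smallskip
{\em Step 4: the exact solution.}
Fix a metric connection $\nabla$ on the bundle of primitive 3-forms. The scalar operator $Q=A_N^*(1+\nabla^*\nabla)A_N$ has order six and is elliptic, uniformly in $N$. By \eqref{lower} it is invertible, and elliptic estimates at scale $N^{-1}$ give $\|Q^{-1}r\|_{H^{10}}\leq CN^c\|r\|_{H^4}$. A constant multiple of
\[
r\mapsto D*(1+\nabla^*\nabla)A_NQ^{-1}r
\]
is therefore an operator $\mathcal S$, with values in the exact primitive forms, such that
\[
\nu'_{\psi_N}(\mathcal Sr)=r,\qquad \|\mathcal Sr\|_{H^4}\leq CN^c\|r\|_{H^4}.
\]
The equation $\nu(\psi_N+\mathcal Sr)=1$ takes the form $r=1-\nu(\psi_N)-\mathcal R(r)$, where $\mathcal R$ is the quadratic remainder. In dimension six, $H^4$ is an algebra contained in $C^0$. So, after increasing $c$, on the ball of radius $N^{-c-1}$ in $H^4$ we have
\[
\|\mathcal R(r)-\mathcal R(r')\|\leq CN^c\,(\|r\|+\|r'\|)\,\|r-r'\|.
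\]
Choose $j>c+4$ and then $N$ large. By \eqref{err}, the contraction principle gives an invariant solution $r$ in this ball. The form $\mathcal Sr$ is $C^0$-small, so $\psi'=\psi_N+\mathcal Sr$ is positive. The function $Q^{-1}r\in H^{10}\subset C^{6,1/2}$ solves a nonlinear equation of order six with smooth coefficients, whose linearization has principal symbol close to that of $Q$. By elliptic regularity it is smooth, and so is $\psi'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}, \ref{thm3})]
Proposition \ref{IIA}, Lemma \ref{prep} and Proposition \ref{normal} give a compact symplectic half-flat manifold with $\pi_1(M)=\Z$ and a circle of automorphisms with the required fixed set. Since $b_1(M)=1$, the manifold is not K\"ahler, so the structure is strict. The bound $\dim\G\leq b_1(M)$ of \cite{PoRa2} shows that the circle is the whole of $\G$.
\end{proof}

\end{document}
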